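\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\step}{\longmapsto}
\newcommand{\steps}{\Longrightarrow}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\pim}{\pi_{\mathrm m}}
\newcommand{\pis}{\pi_{\mathrm s}}
\newcommand{\pia}{\pi_{\mathrm a}}
\newcommand{\CMV}{\mathsf{CMV}}

\title{On the Distributability of Mixed Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
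Mixed choice is commonly held to have no good encoding into separate choice that preserves distributability, with the synchronisation pattern $\star$ as the reason.
We show that $\star$ is no obstacle.
For the $\pi$-calculus with matching and replicated input, we give a compositional, divergence-reflecting and distributability-preserving encoding of mixed choice into the asynchronous, choice-free fragment.
Every term is weakly reduction bisimilar to its translation.
Hence the standard separation argument based on $\star$ is invalid.

We then determine what mixed choice does add.
An implementation is \emph{non-blocking} if, in every reachable state, two participants that can communicate can do so without help from the others.
We prove that a finite-state protocol has a non-blocking implementation with separate choice if and only if none of its reachable states contains an odd cycle of enabled communications.
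The impossibility assumes neither symmetry nor compositionality, and it also applies to mixed sessions.
\end{abstract}

\section{Introduction}

Palamidessi \cite{Pal03} proved that \emph{mixed choice}, which offers inputs and outputs together, cannot be encoded by \emph{separate choice}, which offers only one kind at a time.
Her proof is about breaking symmetries, and it needs the parallel operator to be translated homomorphically.
Peters and Nestmann \cite{PN12} showed that without this requirement there is an encoding that satisfies Gorla's criteria \cite{Gor10}.
Since that encoding makes independent steps compete, \emph{preservation of distributability} was proposed as the criterion that restores the separation \cite{PN12,Pet12}.

Peters, Nestmann and Goltz \cite{PNG13} traced the separation to the \emph{synchronisation pattern} $\star$: five steps in a circle, where neighbours are in conflict and all other pairs are independent.
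Their argument makes no use of symmetry.
It has since been applied to mobile ambients \cite{PN18} and, by Peters and Yoshida \cite{PY22}, to the mixed sessions $\CMV^+$ of Casal, Mordido and Vasconcelos \cite{CMV22}.
The resulting view is that mixed choice is inherently harder to distribute than separate choice, and that $\star$ measures the difference exactly.

We ask whether this view is right, and precisely when mixed choice can be eliminated from a distributed system.
Our contributions are as follows.

In \S\ref{sec:enc} we construct a good and distributability-preserving encoding of mixed choice into the asynchronous $\pi$-calculus (Theorem~\ref{thm:enc}).
As in \cite{PN12}, both calculi have matching and replicated input.
The encoding has no coordinator, uses no randomness and introduces no divergence.
The argument based on $\star$ uses a single finite source term and is insensitive to matching, so it would rule out this encoding.
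We locate the step at which it fails.

In \S\ref{sec:rep} we show that the separation \emph{statement} of \cite{PNG13}, whose source language has unguarded replication, is nevertheless true.
It follows from a short argument about replication in which $\star$ plays no part.

In \S\ref{sec:odd} we ask for independent progress in every reachable state of an implementation.
This separates mixed from separate choice even when participants have unique identifiers, and it admits an exact answer (Theorem~\ref{thm:odd}):
\begin{quote}
\emph{A finite-state protocol has a non-blocking implementation with separate choice if and only if it cannot reach an odd cycle of enabled communications.}
\end{quote}
The pattern $\star$ is the cycle of length five, one of infinitely many obstructions.
On terminating protocols, untyped $\CMV^+$ turns out to have exactly the power of separate choice.

\section{Technical Preliminaries: Calculi and Encodability Criteria}

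\subsection{The Pi-Calculus and its Fragments}

We use the syntax of \cite{PN12} with the success constant $\checkmark$.
The terms of $\pim$ are
\[
P ::= \sum_{i\in I}\alpha_i.P_i \;\;\big|\;\; P\mid P \;\;\big|\;\; (\nu x)P \;\;\big|\;\; [x=y]P \;\;\big|\;\; {!y(x).P} \;\;\big|\;\; \checkmark,
\qquad
\alpha ::= y(x) \;\;\big|\;\; \out yz \;\;\big|\;\; \tau,
\]
where $I$ is finite and $0$ is the empty choice.
In $\pis$ no choice contains both an input and an output.
In $\pia$ choices have at most one summand and outputs guard only $0$.
As in \cite{PN12}, channels of a target language may carry tuples.
We omit irrelevant objects of prefixes.

Structural congruence $\equiv$ is generated by $\alpha$-conversion, the commutative monoid laws for $\mid$ and $0$, the usual laws for restriction, $[x=x]P\equiv P$, and
\begin{equation}\label{eq:copy}
{!y(x).P}\;\equiv\;{!y(x).P}\mid{!y(x).P}.
\end{equation}
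Steps are generated by the axioms
\begin{gather*}
\tau.P+M\step P,\qquad
(\out yz.P+M)\mid(y(x).Q+M')\step P\mid Q\{z/x\},\\
(\out yz.P+M)\mid{!y(x).Q}\step P\mid Q\{z/x\}\mid{!y(x).Q},
\end{gather*}
closed under $\mid$, restriction and $\equiv$.
We write $\steps$ for the reflexive and transitive closure of $\step$.
A term \emph{reaches success} if one of its derivatives has an unguarded $\checkmark$.
Prefixes and matches of distinct names count as guards.

Law \eqref{eq:copy} does not change behaviour.
It lets a stateless server be present at several locations.
A target with general replication and the standard law ${!P}\equiv P\mid{!P}$, as in \cite{PNG13}, provides the same effect through ${!!y(x).P}$.
So Theorem~\ref{thm:enc} also holds for such a target with matching.

\subsection{Encodings and Distributability}

\begin{definition}[Bisimulation]
A symmetric relation $\mathcal R$ on source and target terms is a (success-respecting, weak reduction) \emph{bisimulation} if $P\mathrel{\mathcal R}Q$ implies that $P$ reaches success iff $Q$ does, and that every $P\steps P'$ is matched by some $Q\steps Q'$ with $P'\mathrel{\mathcal R}Q'$.
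The largest bisimulation is the equivalence $\approx$.
\end{definition}

A term is \emph{distributable} into $P_1,\dots,P_n$ if it is structurally congruent to some $(\nu\tilde x)(P_1\mid\dots\mid P_n)$.
Executions are distributable if they are performed by different parts of such a decomposition.
An encoding comes with a \emph{renaming policy} $\varphi$, which maps source names to disjoint tuples of target names and may reserve the remaining names.

\begin{definition}[Good Encoding, \cite{Gor10,PNG13}]\label{def:good}
Let $\asymp$ be an equivalence on target terms that is a bisimulation.
An encoding $\enc\cdot$ is \emph{good} if it has the following properties.
\begin{enumerate}
\item \emph{Compositionality.} Each operator is translated by a context that depends only on the operator and on the set of free names of its arguments.
\item \emph{Name invariance.} If $\varphi\circ\sigma=\sigma'\circ\varphi$, then $\enc{S\sigma}\asymp\enc S\sigma'$, with equality up to $\alpha$-conversion for injective $\sigma$.
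\item \emph{Operational correspondence.} If $S\steps S'$, then $\enc S\steps\asymp\enc{S'}$. If $\enc S\steps T$, then $S\steps S'$ and $T\steps\asymp\enc{S'}$ for some $S'$.
\item \emph{Divergence reflection.} If $\enc S$ has an infinite execution, then so has $S$.
\item \emph{Success sensitiveness.} $S$ reaches success iff $\enc S$ does.
\end{enumerate}
It \emph{preserves distributability} if, whenever $S$ is distributable into $S_1,\dots,S_n$, the term $\enc S$ is distributable into some $T_1,\dots,T_n$ with $T_i\asymp\enc{S_i}$ for all $i$.
\end{definition}

\section{Encoding Mixed Choice into the Asynchronous Pi-Calculus}\label{sec:enc}

Let $\top$ and $\bot$ be reserved names that are never bound.
We write $\ite bAB$ for $[b=\top]A\mid[b=\bot]B$, and we test $b\wedge b'$ by nesting two conditionals.

\begin{example}[The $\star$ with Ordered Locks]\label{ex:star}
The standard $\star$ is
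\[
S^\star=\prod_{i\in\mathbb Z_5}\big(\overline{a_{i+1}}+a_i.\overline{o_i}\big).
\]
Its choices are the vertices of a pentagon and its steps are the edges.
Every maximal execution has two steps.
Number the vertices $1,\dots,5$.
Following the lock technique of \cite{Nes00}, compose the five messages $\out{\ell_i}\top$ with one process for each edge $i<j$:
\[
\ell_i(b).\ell_j(b').\ \ite{b\wedge b'}{\big(\out{\ell_i}\bot\mid\out{\ell_j}\bot\mid\overline{o_{ij}}\big)}{\big(\out{\ell_i}b\mid\out{\ell_j}{b'}\big)}.
\]
Locks are taken in increasing order, so all five processes finish.
The successful edges are disjoint, and every other edge meets one of them.
Hence exactly two succeed.
Disjoint edges use disjoint parts of the term.
\end{example}

The argument based on $\star$, as spelled out in \S4 of the technical report of \cite{PY22}, runs as follows.
The target has no $\star$, so some emulation must settle its two conflicts in two different steps.
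It is then inferred that these two steps are independent and can be decided inconsistently, so that some maximal execution emulates only one source step.
Example~\ref{ex:star} shows that this inference fails.
The second step may be guarded by the first, and a process that loses the second conflict can return what it won in the first.

Two difficulties separate the example from an encoding.
Partners and an order must be found compositionally, without shared state.
Moreover, holding one of two locks can be a partial commitment that is bisimilar to no source term.
We solve the first problem by a stateless broadcast along the parallel structure.
We solve the second by \emph{merging} the locks of two partners, so that a single step decides a communication.

\subsection{The Encoding}

The renaming policy maps names injectively to single names and reserves infinitely many others.
We write $x$ for $\varphi(x)$.
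All names introduced below are reserved.

\paragraph{Broadcast.}
A translated term is attached to a \emph{port} $(u,d)$.
It sends upwards on $u$ and receives from above on $d$.
With $\tilde w$ a tuple of five names, define
\begin{align*}
X\parallel Y=(\nu u',d_1,d_2)\Big(\;&{!u'(\tilde w).\out u{\tilde w}}\mid{!d(b,\tilde w).\big(\out{d_1}{b,\tilde w}\mid\out{d_2}{b,\tilde w}\big)}\\
\mid\;&(\nu u,d)\big(X\mid{!u(\tilde w).(\out{u'}{\tilde w}\mid\out{d_2}{\top,\tilde w})}\mid{!d_1(b,\tilde w).\out d{b,\tilde w}}\big)\\
\mid\;&(\nu u,d)\big(Y\mid{!u(\tilde w).(\out{u'}{\tilde w}\mid\out{d_1}{\bot,\tilde w})}\mid{!d_2(b,\tilde w).\out d{b,\tilde w}}\big)\Big).
\end{align*}
This gives a port two children, one for $X$ and one for $Y$.
The six replicated inputs are \emph{forwarders}.
The tag $b$ tells a recipient whether the message comes from its left.

\paragraph{Locks.}
A choice is represented by a \emph{node} $m=(c_m,\ell_m,v_m)$.
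The \emph{link message} on $c_m$ says whether $m$ is a root of a union-find forest, and otherwise names its parent.
The \emph{life message} on $\ell_m$ says whether the choice is still available.
The name $v_m$ is the upward channel of its port.
The letters $m,n,p,q,r$ stand for such triples.
\begin{align*}
\mathsf{Join}(m,n).R&=(\nu j,e)\Big(\out j{m,n}\mid e.R\mid{!j(p,q)}.\big([c_p=c_q]\overline e\\
&\hspace{3.5em}\mid(\nu k)(\out{v_p}{c_q,k,p}\mid k(b).\,\ite b{\mathsf{Hook}(p,q)}{\mathsf{Hook}(q,p)})\big)\Big)\\
\mathsf{Hook}(p,q)&=c_q(b,r).\,\ite b{\big(\out{c_q}{\bot,p}\mid\overline e\big)}{\big(\out{c_q}{\bot,r}\mid\out j{p,r}\big)}\\
\mathsf{Lock}(m).R&=(\nu f)\Big(\out fm\mid{!f(p)}.c_p(b,r).\,\ite bR{\big(\out{c_p}{\bot,r}\mid\out fr\big)}\Big)\\
\mathsf{Try}(m).R&=\mathsf{Lock}(m).\ell_m(b).\big(\out{c_p}{\top,p}\mid\out{\ell_m}\bot\mid[b=\top]R\big)\\
\mathsf{Try}(m,n).R&=\mathsf{Join}(m,n).\mathsf{Lock}(m).\ell_m(b).\ell_n(b').\Big(\out{c_p}{\top,p}\\
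&\hspace{3.5em}\mid\ite{b\wedge b'}{\big(\out{\ell_m}\bot\mid\out{\ell_n}\bot\mid R\big)}{\big(\out{\ell_m}b\mid\out{\ell_n}{b'}\big)}\Big)\\
\mathsf{Recv}(s,x).X&=(\nu k)\big(\out sk\mid k(u,d,x).X\big)
\end{align*}
These are textual abbreviations.
In particular, the $p$ in $\mathsf{Try}$ is bound by $\mathsf{Lock}$ and denotes the root that was found.
The message $\out{v_p}{c_q,k,p}$ is a \emph{query}, which asks $q$ whether $p$ lies to its left.

\paragraph{Translation.}
Restriction, matching and $\checkmark$ are translated homomorphically.
With $n=(c,\ell,u)$, the other cases are
\begin{align*}
\enc{P\mid Q}&=\enc P\parallel\enc Q,\\
\enc{!y(x).P}&={!d(b,a,s,m)}.[a=y]\,\mathsf{Try}(m).\mathsf{Recv}(s,x).\enc P,\\
\enc{\textstyle\sum_i\alpha_i.P_i}&=(\nu c,\ell,(s_i)_i)\Big(\Big(\out c{\top,n}\mid\out\ell\top\mid\textstyle\prod_iA_i\mid{!d(b,a,s,m)}.\big([a=c]\out sb\mid\prod_iB_i\big)\Big)\parallel\prod_iC_i\Big),
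\end{align*}
where
\[
\begin{array}{c|c|c|c}
\alpha_i&A_i&B_i&C_i\\\hline
\tau&\mathsf{Try}(n).\overline{s_i}&0&s_i.\enc{P_i}\\
\out yz&\out u{y,s_i,n}&0&s_i(k).\big(\enc{P_i}\parallel\out k{u,d,z}\big)\\
y(x)&0&[a=y]\,\mathsf{Try}(m,n).\mathsf{Recv}(s,x).\enc{P_i}&0
\end{array}
\]
Each output is broadcast once, as an \emph{announcement}.
Every matching input then tries to claim the choices involved.
If it succeeds, the sender supplies the transmitted name and a new port for the receiver's continuation.
The only reserved names that can be free in $\enc P$ are $u,d,\top,\bot$, so the other reserved binders capture nothing in $\enc P$.

\subsection{Correctness}

We work up to $\equiv$ and drop unguarded restrictions after making their names fresh.
This affects neither steps nor success.
A source term $S$ is then a product of \emph{components} $\theta$, namely choices, replicated inputs, occurrences of $\checkmark$ and failed matches.
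Failed matches stay inert forever.
The translation of $S$ is $F\mid\prod_\theta L_\theta$, where $F$ collects the forwarders of all unguarded instances of $\parallel$ and $L_\theta$ is the rest of the translation of $\theta$.
For a set $\Theta$ of component occurrences, let
\[
T_\Theta=F\mid\prod_{\theta\in\Theta}L_\theta .
\]
Fix an execution of $T_\Theta$.
We use the following terms.
\begin{itemize}
\item A \emph{listener} is an unguarded instance of the input $!d(b,a,s,m)$. It belongs either to a node or to a translated replicated input, which we call a \emph{server}. The port that holds the $C_i$ of a node is its \emph{reserve port}.
\item A \emph{candidate} is a $\tau$-summand of a node, or an output summand of a node together with a partner on the same channel. The partner is a server or an input summand of another node. So a candidate involves one or two nodes.
\item An \emph{agent} is an unguarded instance of $\mathsf{Try}$, and its nodes are the arguments of $\mathsf{Try}$. It is \emph{joining} during $\mathsf{Join}$, with a current pair $p,q$. It is \emph{searching} during $\mathsf{Lock}$, with a current node $p$. It is \emph{critical} from the step in which $\mathsf{Lock}$ consumes a link message with flag $\top$ until it has read its life messages.
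\item A step in which an agent becomes critical is a \emph{commit} if no earlier commit involved one of its nodes. A node is \emph{live} until a commit involves it.
\end{itemize}

\begin{lemma}[Invariants]\label{lem:inv}
The following hold throughout the execution.
\begin{enumerate}
\item[(a)] Each port carries at most one listener or instance of $\parallel$. The ports form a finite tree that grows only at leaves, so the left-to-right order $<$ of listeners never changes.
\item[(b)] A message sent on $v_m$ never reaches the listener of $m$. It reaches any other listener at most once, with tag $\top$ iff $m$ lies to the left. If it has not yet reached such a listener, forwarding steps can take it there.
\item[(c)] Every agent belongs to a candidate, and a candidate gets at most one agent. If it has had none, one can be created without a commit. A query with $p\ne q$ has exactly one answer, which is correct and can be obtained without a commit. A query with $p=q$ has none.
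\item[(d)] A node $q$ either has a permanent parent $p<q$ and exactly one link message $\out{c_q}{\bot,p}$, or it is a root. A root has exactly one link message $\out{c_q}{\top,q}$, unless this message is held by exactly one critical agent. We write $[q]$ for the tree of this forest that contains $q$.
\item[(e)] A joining agent for $m,n$ satisfies $\{[p],[q]\}=\{[m],[n]\}$. All nodes of a searching or critical agent lie in $[p]$.
\item[(f)] No node belongs to two critical agents. A node that belongs to none has exactly one life message, with value $\top$ iff the node is live. A critical agent is never blocked, and it unguards its $R$ iff it became critical by a commit.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on the length of the execution.
A newly unguarded node is a live root with both its messages, which also covers the initial state.

(a) The reserve port of $m$ is filled only after a message on one of the names $s_i$ of $m$.
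Such a message is sent only by the $R$ of an agent with node $m$.
By (f) this requires a commit that involves $m$, and there is at most one.
The right child created by an output continuation is passed to exactly one receiver.
Every other port is filled, if at all, at the moment it is created.
Forwarders and listeners are never removed.

(b) Forwarders pass a message from a child to the parent and the sibling, and a message from the parent to both children.
So its copies follow the simple paths that start at $m$, and the tag is set where a path turns downwards.
A copy that reaches an empty port waits there.

(c) The agent of a $\tau$-summand is created with its node.
Source names differ from all names $c_q$, so announcements and queries are never confused.
An announcement starts one agent for each matching input of a listener it reaches.
A query is answered only by the listener of $q$.
Now apply (b).

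(d) A step that consumes a link message restores it at once, with two exceptions.
The process $\mathsf{Hook}(p,q)$ gives a root $q$ the parent $p$, and $p<q$ by (c).
The process $\mathsf{Lock}$ keeps the message of a root and returns it when the agent ceases to be critical.

(e) Trees of the forest only merge, and replacing a node by its parent does not change its tree.
The process $\mathsf{Join}$ ends only if $p=q$ or one of the two has just become the parent of the other.
In both cases $[m]=[n]$.

(f) By (d) and (e), a critical agent holds the root of the tree that contains its nodes, and a held root cannot acquire a parent.
Two critical agents with a common node would therefore hold the same root, contrary to (d).
Only critical agents read life messages.
So an agent that becomes critical finds its life messages present and nobody else touches them.
They are all $\top$ iff the step is a commit.
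The agent writes $\bot$ in that case and restores the old values otherwise.
\end{proof}

When a candidate commits, its one or two source continuations become \emph{pending}, with the transmitted name substituted.
They stay pending until their translations are unguarded.
For a finite execution $E$, let $\mathrm{src}(E)$ be the product of the choices of live nodes, the replicated inputs of servers, the pending continuations, and the occurrences of $\checkmark$ and failed source matches whose translations are unguarded.
For the empty execution this is $\prod\Theta$.

\begin{lemma}[Simulation]\label{lem:sim}
\leavevmode
\begin{enumerate}
\item A commit changes $\mathrm{src}$ by the source step of its candidate. Other steps leave $\mathrm{src}$ unchanged.
\item If $\mathrm{src}(E)\step S'$, then $E$ has an extension $E'$ with exactly one more commit and $\mathrm{src}(E')=S'$.
\item If the last term of $E$ has an unguarded $\checkmark$, so has $\mathrm{src}(E)$. If $\mathrm{src}(E)$ has one, an extension of $E$ without further commits unguards $\checkmark$.
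\item Every infinite execution has infinitely many commits.
\end{enumerate}
Consequently $T_\Theta\approx\prod\Theta$.
\end{lemma}

\begin{proof}
(1) A commit removes the live choices of its candidate and adds the continuations, exactly as the corresponding reduction axiom does.
Unguarding the translation of a pending continuation replaces that continuation by its components.
No other step affects $\mathrm{src}$.

(2) First let all critical agents finish and let all pending continuations be unguarded.
By Lemma~\ref{lem:inv}(f) this is possible without a commit.
The given source step is now a candidate with live nodes.
Create its agent if it has had none.
This agent has never been critical, since otherwise one of its nodes would not be live.

Run this agent alone, together with its queries and their answers.
All link messages are present, so it is never blocked.
Each unfinished round of $\mathsf{Join}$ strictly decreases $\max(p,q)$, and each unfinished round of $\mathsf{Lock}$ strictly decreases $p$.
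So the agent becomes critical.
Its nodes are still live, so this step is the required commit.

(3) The first part holds by definition.
For the second, unguard the pending continuations as in (2).

(4) Suppose there are only finitely many commits.
Then there are finitely many ports, listeners, announcements and agents in the whole execution.
By the decreases noted in (2), which hold under any interleaving, each agent runs finitely many rounds.
A round consists of boundedly many steps and at most one broadcast.
By Lemma~\ref{lem:inv}(b), a broadcast causes finitely many steps in a finite tree.
So the execution is finite.

By (1)--(3), relating $\mathrm{src}(E)$ to the last term of $E$, and conversely, is a bisimulation.
\end{proof}

\begin{lemma}[Distributability]\label{lem:dist}
If $S\equiv(\nu\tilde x)(S_1\mid\dots\mid S_n)$, then $\enc S\equiv(\nu\tilde z)(T_1\mid\dots\mid T_n)$ with $T_i\approx\enc{S_i}$.
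Moreover, if $S_i\steps S_i'$ for all $i$, there are executions $T_i\steps T_i'$ such that
\[
T_i'\approx\enc{S_i'}\qquad\text{and}\qquad(\nu\tilde z)(T_1'\mid\dots\mid T_n')\approx\enc{(\nu\tilde x)(S_1'\mid\dots\mid S_n')}.
\]
\end{lemma}

\begin{proof}
Structural congruence preserves the components of a term up to $\equiv$, renaming of restricted names, empty choices and copies of replicated inputs.
So the components of $S$ are covered by sets $\Theta_1,\dots,\Theta_n$ such that $\prod\Theta_i$ is $S_i$ with its restrictions dropped, and only replicated inputs lie in more than one set.

Put $T_i=T_{\Theta_i}$.
The term $F$ is a product of replicated inputs, and so is $L_\theta$ when $\theta$ is a replicated input.
Law \eqref{eq:copy} thus gives $\enc S\equiv(\nu\tilde z)(T_1\mid\dots\mid T_n)$.
Lemma~\ref{lem:sim} gives $T_i\approx S_i\approx\enc{S_i}$.

For the second claim, emulate $S_i\steps S_i'$ within $T_i$ by Lemma~\ref{lem:sim}(2).
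Then $T_i'\approx S_i'\approx\enc{S_i'}$.
Performed in succession, these $n$ executions form an execution of $\enc S$ in which the same candidates commit.
Its $\mathrm{src}$ is $S_1'\mid\dots\mid S_n'$, and Lemma~\ref{lem:sim} applies once more.
\end{proof}

\begin{theorem}[Encoding from $\pim$ into $\pia$]\label{thm:enc}
The encoding $\enc\cdot$ from $\pim$ into $\pia$ is good and preserves distributability, with $\approx$ as $\asymp$.
For every $S$ we have $S\approx\enc S$, and $S$ diverges iff $\enc S$ does.
\end{theorem}

\begin{proof}
Each clause of the translation is a fixed context.
Every clause commutes with substitutions of source names, which gives name invariance.
Lemma~\ref{lem:sim}, with all components in $\Theta$, gives $S\approx\enc S$ and hence success sensitiveness.
If $S\steps S'$, then $\enc S\steps T\approx S'\approx\enc{S'}$ for some $T$.
If $\enc S\steps T$, then $S\steps S'$ with $T\approx S'\approx\enc{S'}$ for some $S'$.
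The claim on divergence follows from Lemma~\ref{lem:sim}(1), (2) and (4).
Distributability is preserved by Lemma~\ref{lem:dist}.
\end{proof}

The encoding has no hidden coordinator.
Steps compete only for link messages.
By Lemma~\ref{lem:inv}(e), an agent touches only the trees of its own nodes, and trees merge only along candidates.
So choices that are not connected by a chain of candidates never compete, under any schedule.

\begin{corollary}[The $\star$ Does Not Separate]\label{cor:star}
In $\enc{S^\star}$, any two distributable steps of $S^\star$ have distributable emulations, and every maximal execution emulates exactly two source steps.
\end{corollary}

\begin{proof}
The first part is Lemma~\ref{lem:dist}.
By Lemma~\ref{lem:sim}, a maximal execution is finite and its commits form a maximal execution of $S^\star$.
\end{proof}

Thus the absence of $\star$ from a target language, which holds for $\pia$ \cite{PNG13}, does not exclude a good and distributability-preserving encoding.
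There is no conflict with \cite{Pal03}, because $\parallel$ distinguishes left from right.
Nor do we claim an encoding into $\CMV^+$, which has no matching.
Our result invalidates the $\star$ argument used for that calculus, and \S\ref{sec:odd} separates it from mixed choice by other means.

\section{Separating Mixed and Separate Choice via Replication}\label{sec:rep}

Let $\pim^!$ and $\pis^!$ be the calculi with general replication and the law ${!P}\equiv P\mid{!P}$ in place of replicated input.
Theorem~\ref{thm:enc} does not extend to the source $\pim^!$.
The following proof establishes the separation stated in \cite{PNG13}.
Like a proof in \cite{Gor10}, it uses a choice that can communicate with a copy of itself.
It needs no matching in the source and allows matching in the target.

\begin{proposition}[Unguarded Replication]\label{prop:rep}
There is no good and distributability-preserving encoding from $\pim^!$ into $\pis^!$.
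\end{proposition}

\begin{proof}
Assume there is one.
Let $C=\overline a+a.\checkmark+a.0$ and $Q(P_1,P_2)=(\nu a)(P_1\mid P_2)$.
The pairs $(C,C)$, $(C,0)$ and $(0,C)$ have the same free names.
By compositionality, one context $K$ satisfies $\enc{!Q(P_1,P_2)}=K(\enc{P_1},\enc{P_2})$ for all three pairs.

A \emph{pump} in a target term is a $\tau$-summand, or a matching pair of an input and an output summand, where each summand is unguarded and lies under a replication.
A term with a pump diverges, since the step can be repeated on freshly unfolded copies.

The term $Q(C,C)$ can reach success and can also lose this possibility.
So every target term related by $\asymp$ to its translation has a step.
For every $n$, the term $!Q(C,C)$ is distributable into itself and $n$ copies of $Q(C,C)$.
Hence $K(\enc C,\enc C)$ has arbitrarily many pairwise distributable steps.
Only finitely many of its choices lie under no replication, so it has a pump.

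We claim that some pump avoids one of the two holes.
Suppose a pump has one summand in each hole.
Their common channel is then free in $\enc C$, so $\enc C$ itself contains both summands unguarded.
They lie in different choices, because choice is separate.
If one of the holes lies under a replication of $K$, the two summands in that hole form a pump.
Otherwise both lie under replications of $\enc C$ and form a pump in either hole.

So $K(\enc C,\enc 0)$ or $K(\enc 0,\enc C)$ diverges.
But $!Q(C,0)$ and $!Q(0,C)$ have no step, which contradicts divergence reflection.
\end{proof}

\section{Separating Mixed and Separate Choice via Odd Cycles}\label{sec:odd}

Proposition~\ref{prop:rep} says nothing about a finite system such as $S^\star$.
Yet Example~\ref{ex:star} does lose something: a process that stops while holding a lock blocks its neighbours.
Preservation of distributability misses this, because it inspects only literal translations.
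We now determine when such blocking is unavoidable.

\subsection{Protocols and Non-Blocking Implementations}

We specify systems by synchronously communicating automata, that is, by the finite-control, data-free form of the mixed choice multiparty sessions of \cite{PY24}.

\begin{definition}[Protocol]
A \emph{protocol} gives each participant $p\in\{1,\dots,n\}$ a finite automaton with an initial state.
Its edges are labelled $\tau$, $q!l$ or $q?l$, where $q\ne p$ is a participant and $l$ is a label.
A \emph{history} of $p$ is a finite path from its initial state.
A \emph{configuration} $H$ consists of one history for each participant, all empty initially.
A step $H\step H'$ either extends one history by a $\tau$-edge, or is a \emph{communication}, which extends the histories of some $p$ and $q$ by edges labelled $q!l$ and $p?l$ respectively.
The graph $G(H)$ joins $p$ and $q$ if they can communicate in $H$.
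\end{definition}

For $k\ge3$, the \emph{ring} $R_k$ has participants $i\in\mathbb Z_k$, each of which offers $(i+1)!l$ and $(i-1)?l$ and then stops.
The ring $R_5$ is the pattern $\star$.

On the target side, a \emph{thread} is an unguarded sequential term, such as a choice or a replicated input.
A \emph{network} $N=(N_1,\dots,N_n)$ has a multiset of threads at each location.
Restrictions are again dropped after their names have been made fresh.
We need only two properties of the target.

\begin{definition}[Two-Sided Calculus]
A calculus is \emph{two-sided} if the following hold.
\begin{enumerate}
\item A step is performed by one or two threads and depends only on them. It removes those that are not persistent and adds the continuation of each thread at that thread's location.
\item The threads can be divided into two sides such that two threads that can perform a step together lie on different sides.
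\end{enumerate}
\end{definition}

The calculi $\pis$ and $\pia$ are two-sided, with senders on one side and receivers on the other.
This remains true with data, conditionals and recursive definitions.
The session calculi of \cite{CMV22} are two-sided as well, typed or untyped.
In $\CMV^+$, a choice has labelled inputs and outputs on a single endpoint of a channel, and it interacts only with choices on the other endpoint.
So the two endpoints give the two sides.
The same holds for $\CMV$, which has single outputs, inputs, selections and branchings in place of such choices.

\begin{definition}[Non-Blocking Implementation]\label{def:nb}
A \emph{non-blocking implementation} of a protocol is a network together with maps $h_p$ from the states of location $p$ to the histories of $p$.
Write $h(N)=(h_p(N_p))_p$.
The initial network must be mapped to the initial configuration, and every reachable network $N$ must satisfy:
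\begin{enumerate}
\item[(B1)] If $N\step N'$, then $h(N)\steps h(N')$.
\item[(B2)] If $h(N)\step H$, then $N\steps N'$ for some $N'$ with $h(N')=H$, using only threads at the locations of the participants of that step.
\item[(B3)] $N$ has no infinite execution along which $h$ is constant.
\end{enumerate}
\end{definition}

The maps $h_p$ are arbitrary.
They express that the state of a location determines what its participant has done.
Conditions (B1) and (B3) are soundness and absence of new divergence.
Condition (B2) gives distributable steps distributable emulations, in every reachable state.
Together they give crash tolerance without any fairness assumption: if some locations stop, every maximal execution of the others emulates a maximal execution of the surviving participants.
With mixed choice every protocol implements itself, by keeping its histories as parameters.

\subsection{Odd Cycles Cannot Be Implemented}

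We drive an implementation to a state in which every step is decisive, in the manner of \cite{FLP85,Her91}.

\begin{lemma}[Critical Network]\label{lem:crit}
Consider a non-blocking implementation in a two-sided calculus and a reachable configuration $H$.
There are a reachable network $N$ and, for each non-isolated vertex $p$ of $G(H)$, a thread $\theta_p$ of $N_p$ with the following property.
We have $h(N)=H$, and for every edge $pq$ of $G(H)$ some step of $\theta_p$ with $\theta_q$ emulates a communication of $p$ and $q$.
\end{lemma}

\begin{proof}
By (B2), some reachable network is mapped to $H$.
Perform steps that preserve $h$ for as long as possible.
By (B3) this ends in a network $N$ with $h(N)=H$ in which every step changes $h$.

For each edge $pq$, choose a communication $H\step H^{pq}$ of $p$ and $q$.
Let $\sigma_{pq}$ be the first step of an emulation given by (B2).
By (B1), it leads to a configuration $H'\ne H$ with $H\steps H'\steps H^{pq}$.
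Histories only grow, and $H^{pq}$ adds just two edges, neither labelled $\tau$.
Hence $H'=H^{pq}$.
So $\sigma_{pq}$ changes both $N_p$ and $N_q$, and it uses exactly one thread at each of these locations.

Let $q\ne r$ be neighbours of $p$, and suppose that $\sigma_{pq}$ and $\sigma_{pr}$ use different threads at $p$.
Then they share no thread.
Choosing their fresh names apart, we can perform them in either order and reach the same network $N'$.
By (B1), the history $h_p(N'_p)$ extends both $H^{pq}_p$ and $H^{pr}_p$.
These two histories have the same length, but their last edges name different partners.
This is impossible.
So all steps $\sigma_{pq}$ use one and the same thread $\theta_p$ at $p$.
\end{proof}

\begin{lemma}[No Odd Cycle]\label{lem:lower}
If a protocol has a non-blocking implementation in a two-sided calculus, then $G(H)$ is bipartite for every reachable $H$.
\end{lemma}

\begin{proof}
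Colour each non-isolated vertex $p$ by the side of $\theta_p$.
\end{proof}

The last step is the parity observation by which \cite{PY22} excludes $\star$ from $\CMV^+$.
Lemma~\ref{lem:crit} supplies the missing link, from a cycle in the specification to a cycle of single steps in the implementation.

\subsection{All Other Protocols Can Be Implemented}

For a fixed bipartite graph, one colour class can use only outputs and the other only inputs.
The difficulty is that the graph changes and that no participant sees all of it.

\begin{example}[No Static Colouring]
Let each participant of $R_3$ first wait for a message from a referee, who wakes any two of the three.
Every reachable graph is a forest.
But a woken participant has the same history whichever partner is woken.
So no colouring of histories is proper in all reachable configurations.
\end{example}

Participants must therefore change colour at run time.
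Two neighbours of equal colour must be able to repair this by themselves, although the repair may spoil other edges.
We arrange that all repairs end whenever the graph is bipartite.
We work in $\pis$ with data values and parametrised recursive definitions, whose expressions are evaluated without steps.

A \emph{polarity} is a sign $\varepsilon\in\{+,-\}$.
We write $a^+$ for the output prefix $\overline a$ and $a^-$ for the input prefix $a$.
For an edge $e$ of participant $p$, let
\[
\mathrm{guard}(e,\varepsilon)=
\begin{cases}
c_{p,q,l}^{\,\varepsilon}&\text{if $e$ is labelled $q!l$,}\\
c_{q,p,l}^{\,\varepsilon}&\text{if $e$ is labelled $q?l$,}\\
\tau&\text{if $e$ is labelled $\tau$.}
\end{cases}
\]
A \emph{stamp} is a pair in $\mathbb N\times\{1,\dots,n\}$, and stamps are ordered lexicographically.
A \emph{report} $(q,t,\mu,\delta)$ says that $q$ has been in state $t$ with stamp $\mu$ and polarity $\delta$.
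It is \emph{relevant} to $p$ in state $s$ if $q\neq p$ and the two can communicate from the states $s$ and $t$.

Participant $p$, in state $s$ with stamp $\lambda$, polarity $\varepsilon$ and a set $K$ of reports, computes its \emph{update} $(\lambda',\varepsilon')$ as follows.
Let
\[
Z=\{(\lambda,\varepsilon)\}\cup\{(\mu,-\delta)\mid(q,t,\mu,\delta)\in K\text{ is relevant}\},
\]
and let $(i,r)$ be the largest stamp in $Z$.
If only one pair in $Z$ has this stamp, that pair is the update.
Otherwise there is a \emph{clash} on this stamp, and the update is $((i+1,p),+)$.
In both cases:
\begin{quote}
(U)\quad $\lambda'\ge\lambda$, and every relevant report in $K$ has either a stamp below $\lambda'$, or stamp $\lambda'$ and polarity $-\varepsilon'$.
\end{quote}

For a history $\eta$ that ends in $s$, put $\rho=(p,s,\lambda',\varepsilon')$ and $K'=K\cup\{\rho\}$, and define
\begin{align*}
\mathsf{Run}_p(\eta,\lambda,\varepsilon,K)&=\mathsf{Tell}\mid(\nu k,d)(\mathsf{Offer}\mid\mathsf{Wait}),\\
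\mathsf{Tell}&=\textstyle\prod_{q\ne p}\out{g_q}\rho\ \text{ if }\rho\notin K,\text{ and }0\text{ otherwise},\\
\mathsf{Offer}&=\textstyle\sum_{e\text{ leaving }s}\mathrm{guard}(e,\varepsilon').\out d{\eta e}\;+\;k^{\varepsilon'}.\out d\eta,\\
\mathsf{Wait}&=d(\eta').\mathsf{Run}_p(\eta',\lambda',\varepsilon',K')\\
&\quad+g_p(\rho').\big(k^{-\varepsilon'}.0\mid d(\eta').\mathsf{Run}_p(\eta',\lambda',\varepsilon',K'\cup\{\rho'\})\big).
\end{align*}
All choices are separate.
On receiving a report, a location withdraws its offer through $k$, unless the offer is taken first, and then updates.
Location $p$ starts with the empty history, stamp $(0,p)$, polarity $+$ and $K=\emptyset$.
It always contains exactly one thread that is either an $\mathsf{Offer}$ with parameter $\eta$ or a message $\out d\eta$.
Let $h_p$ return this $\eta$.

\begin{lemma}[Recolouring]\label{lem:upper}
If $G(H)$ is bipartite for every reachable $H$, then this network is a non-blocking implementation.
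\end{lemma}

\begin{proof}
\emph{(B1).}
Only the offers of $p$ and $q$ use $c_{p,q,l}$.
A step on this channel extends their histories by edges $q!l$ and $p?l$, whichever of the two acts as the sender.
A $\tau$-step extends one history by a $\tau$-edge.
All other steps are on channels $g_p$, $k$ or $d$, and they preserve $h$.

\emph{(B3).}
Consider an execution from a reachable network along which $h$ has the constant value $H$.
By (B1), $H$ is reachable.
Fix a proper colouring $\chi$ of $G(H)$ by signs.
Call a stamp \emph{old} if some participant held it at or before the start of this execution, and \emph{new} otherwise.
There are finitely many old stamps.

A new stamp $\mu=(i,p)$ first appears through a clash at $p$.
It is created only once, since a clash strictly raises the stamp of $p$ and stamps never decrease.
We claim that there is a sign $\kappa_\mu$ such that any participant $q$ holding $\mu$ has polarity $\kappa_\mu\chi(q)$.
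The creation of $\mu$ fixes $\kappa_\mu$, and a participant that keeps its stamp keeps its polarity.
Any other participant $q$ obtains $\mu$ from a relevant report of some $r$.
As $\mu$ is new, this report was issued during the present execution, so it carries the state of $r$ in $H$.
Hence $q$ and $r$ are adjacent in $G(H)$.
By induction, $q$ obtains the polarity $-\kappa_\mu\chi(r)=\kappa_\mu\chi(q)$, which proves the claim.

The same calculation shows that, in any update of $q$, all pairs of $Z$ with a new stamp $\mu$ have polarity $\kappa_\mu\chi(q)$.
So there is no clash on a new stamp.
A participant clashes at most once on each old stamp, because afterwards its own stamp is larger.
Thus only finitely many stamps and reports occur.

Each report is sent at most once to each location, so there are finitely many steps on the channels $g_p$.
Apart from finitely many steps pending at the start, each step on a channel $k$ needs its own preceding step on some $g_p$.
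Likewise, since $h$ is constant, each step on a channel $d$ needs its own preceding step on a channel $k$.
So the execution is finite.

\emph{(B2).}
Let $U$ be the set of participants of the given protocol step.
Perform steps within $U$ that preserve $h$ for as long as possible, which is finitely long by (B3).
No step on a channel $k$ or $d$ remains within $U$, so each location in $U$ has an $\mathsf{Offer}$ and a $\mathsf{Wait}$.
A $\tau$-edge can now be taken at once.

Otherwise $U=\{p,q\}$.
No report is in transit between $p$ and $q$, so the last update of each used the current report of the other.
Both reports are relevant.
By (U), applied in both directions, the two stamps are equal and the polarities are opposite.
The two offers can therefore perform the required communication.
\end{proof}

\begin{theorem}[Eliminating Mixed Choice]\label{thm:odd}
For every protocol the following are equivalent.
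\begin{enumerate}
\item No reachable configuration $H$ has an odd cycle in $G(H)$.
\item The protocol has a non-blocking implementation in $\pis$ with data and recursive definitions.
\item The protocol has a non-blocking implementation in some two-sided calculus.
\end{enumerate}
If the protocol has no infinite execution, these are also equivalent to each of the following.
\begin{enumerate}
\item[4.] It has a non-blocking implementation by finite terms of $\pis$, without data or matching.
\item[5.] It has a non-blocking implementation in untyped $\CMV^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} gives $1\Rightarrow2$ and Lemma~\ref{lem:lower} gives $3\Rightarrow1$.
Each of 2, 4 and 5 implies 3.

Assume 1 and that the protocol terminates.
By (B1) and (B3), the network of Lemma~\ref{lem:upper} has no infinite execution.
It is finitely branching up to the choice of fresh names.
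By K\"onig's lemma its executions have bounded length and use finitely many values.
Unfold the definitions beyond that length and cut off the rest.
Use one channel for each pair of a channel and a value, so that an input becomes an input-guarded choice over values \cite{Mil89}.
Finally, replace the restricted names by distinct free names.
Reachable threads and steps correspond to the original ones, and the histories can be read from the channel names.
This gives 4.

For 5, take a single channel with endpoints $x$ and $y$, and turn every name into a label.
Put all output choices on $x$ and all input choices on $y$.
Replace each $\tau$-summand by a summand with a fresh label, and place its unique partner at the same location.
Steps again correspond one to one.
\end{proof}

The graph $G(H)$ depends only on the current states of the automata, so condition 1 is decidable.
Identifiers, name comparison and knowledge of the whole protocol do not help against an odd cycle.

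\begin{corollary}[Hierarchy]\label{cor:hier}
\leavevmode
\begin{enumerate}
\item The ring $R_k$ has a non-blocking implementation in $\pis$, or in untyped $\CMV^+$, iff $k$ is even. In particular $R_3$ and $R_7$ have none, although they cannot reach a $\star$.
\item The path obtained from $R_4$ by deleting one communication has a non-blocking implementation in $\pis$ and in untyped $\CMV^+$, but none in $\pia$ or $\CMV$.
\end{enumerate}
\end{corollary}

\begin{proof}
The reachable graphs of these protocols are subgraphs of their initial graphs, so Theorem~\ref{thm:odd} applies.
The conflicts between the steps of $R_k$ form a cycle of length $k$, which contains no cycle of length five for $k\ne5$.

For the negative part of 2, number the path $1,2,3,4$ and apply Lemma~\ref{lem:crit} to the initial configuration.
The threads $\theta_2$ and $\theta_3$ interact, so one of them, say $\theta_2$, is an output or a selection.
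In $\pia$ and $\CMV$ such a thread has a single continuation.
Its steps with $\theta_1$ and with $\theta_3$ can thus leave location 2 in the same state.
But they must give it different histories.
\end{proof}

\section{Related Work and Outlook}

\subsection{Related Work}

Ordering processes to implement mixed guards goes back to Bernstein \cite{Ber80} and to Buckley and Silberschatz \cite{BS83}.
Nestmann \cite{Nes00} encodes choices by Boolean locks and discusses ordered locks for mixed choice.
Palamidessi and Herescu \cite{PH05} break symmetry by randomisation.

The closest predecessor of Theorem~\ref{thm:enc} is the encoding of Peters and Nestmann \cite{PN12}.
From it we take the routing of requests along the parallel structure, the use of matching to find partners, and the left-to-right order.
Their parallel contexts keep chains of requests, and independent emulations compete for these.
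Our forwarders keep no state.
Merging locks, which removes partial commitments, uses the linking technique of concurrent union-find \cite{AW91}.

Van Glabbeek, Goltz and Schicke-Uffmann \cite{GGS13} characterise the distributable nets, among finitary plain structural conflict nets, by the absence of a fully reachable pure $\mathsf M$.
Theorem~\ref{thm:odd} is a result of this kind for the passage from mixed to separate choice.
Our results do not affect their theorem.
The role of odd cycles was noticed in \cite{PNG13,PY22}, without a converse.
The critical-state method comes from \cite{FLP85,Her91}, and letting the largest stamp spread is a familiar device from election algorithms.

Peters and Yoshida \cite{PY24} compare subcalculi of mixed choice multiparty sessions.
Recent work \cite{BHVT26,BD26} studies mixed choice in asynchronous multiparty sessions.
Our question is different: which synchronous protocols need mixed choice at all?

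\subsection{Summary and Outlook}

With matching and replicated input, mixed choice has a good and distributability-preserving encoding into a calculus without choice.
So under these criteria $\pim$, $\pis$ and $\pia$ are equally expressive.
Non-blocking implementability separates all three, already on terminating protocols:
\[
\begin{array}{l|l}
\text{target}&\text{terminating protocols with a non-blocking implementation}\\\hline
\pim&\text{all}\\
\pis,\ \text{untyped }\CMV^+&\text{exactly those without a reachable odd cycle}\\
\pia,\ \CMV&\text{strictly fewer}
\end{array}
\]

Our encoding is correct up to reduction bisimilarity, as Definition~\ref{def:good} requires.
We claim neither efficiency nor correctness in arbitrary target contexts.
Other separations derived from the $\star$ argument need to be re-examined individually, and Proposition~\ref{prop:rep} shows that their statements may survive for other reasons.

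Three questions remain open.
Does Theorem~\ref{thm:odd} extend to networks that create participants?
Can finite-state implementations always replace our unbounded stamps and report sets?
Which protocols have non-blocking implementations in \emph{typed} $\CMV^+$?

\end{document}
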